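\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\U}{{\sf U}}
\newcommand{\F}{{\sf F}}
\newcommand{\A}{{\sf A}}
\newcommand{\Sy}{{\sf S}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\vr}{\varrho}
\newcommand{\RL}{{\rm RL}}
\newcommand{\ac}{{\rm ac}}
\newcommand{\app}{{\rm app}}
\newcommand{\init}{{\rm in}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cO}{\mathcal{O}}
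\newcommand{\eqdef}{\stackrel{\rm def}{=}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\title{A short proof of the small density contrast limit\\ for the multilayer shallow water system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duch\^ene proved that the multilayer Saint-Venant system is well-posed on a time interval which does not shrink with the density contrast, and that its solutions split asymptotically into a rigid-lid flow and an acoustic wave. We give a short proof of both theorems, for ill-prepared data and all real Sobolev exponents $s>d/2+1$. It rests on one explicit energy identity in the physical variables, and on a correction of the differentiated velocities by a single vector field common to all layers. The uniform estimates use neither the eigenstructure of the system nor paradifferential calculus. The thresholds on the shear and on the density contrast are explicit, and independent of the size of the data.
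\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Presentation of the models and the problem}

Consider $N$ shallow layers of homogeneous fluid above a flat bottom, numbered from the free surface downwards. Layer $n$ has depth at rest $\delta_n$, relative density $\gamma_n$ and velocity $\bu_n(t,x)\in\RR^d$, and its upper boundary is displaced by $\zeta_n(t,x)$, where $x\in\RR^d$. With the scaling of~\cite{D16}, the motion obeys the \emph{free-surface system}
\begin{equation}\label{FS}
\left\{\begin{aligned}
&\partial_t\zeta_n+\sum_{i=n}^N\nabla\cdot(h_i\bu_i)=0,\\
&\partial_t\bu_n+(\bu_n\cdot\nabla)\bu_n+\gamma_n^{-1}\nabla P_n=0,
\end{aligned}\right.\qquad(n=1,\dots,N)
\end{equation}
where
\[
h_n\eqdef\delta_n+\zeta_n-\zeta_{n+1},\qquad \zeta_{N+1}\eqdef0,\qquad P_n\eqdef\sum_{i=1}^n r_i\zeta_i .
\]
The positive numbers $\delta_1,\dots,\delta_N,r_2,\dots,r_N$ are fixed. We let $\m$ be the largest of these numbers and of their inverses, and $\delta\eqdef\sum_n\delta_n$. The remaining coefficients depend on the density contrast $\vr^2$:
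\[
\gamma_1=1-\vr^2,\qquad \gamma_n=1-\vr^2\sum_{j>n}r_j\quad(n\ge2),\qquad r_1=\frac{\gamma_1}{\vr^2}.
\]
Thus $r_1\to\infty$ as $\vr\to0$. The problem is to control the solutions uniformly in this limit, in terms of the unknown
\[
\U\eqdef(\eta,\zeta_2,\dots,\zeta_N,\bu_1,\dots,\bu_N),\qquad \eta\eqdef\vr^{-1}\zeta_1 .
\]

Two systems describe the limit. The slow motion solves the \emph{rigid-lid system} with Boussinesq approximation, in which $\zeta_1\equiv0$ and the pressure $p$ is a new unknown:
\begin{equation}\label{RL}
\left\{\begin{aligned}
&\partial_t\zeta_n+\sum_{i=n}^N\nabla\cdot(h_i\bu_i)=0,\\
&\partial_t\bu_n+(\bu_n\cdot\nabla)\bu_n+\nabla p+\sum_{i=2}^n r_i\nabla\zeta_i=0.
\end{aligned}\right.\qquad(n=1,\dots,N)
\end{equation}
The fast motion solves the \emph{acoustic system}
\begin{equation}\label{AC}
\partial_t\eta+\vr^{-1}\nabla\cdot\bw=0,\qquad \partial_t\bw+\delta\vr^{-1}\nabla\eta=0 .
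\end{equation}

\subsection{Main results}

Let $\Pi\eqdef\nabla\Delta^{-1}\nabla\cdot$ be the orthogonal projection onto curl-free fields; other notations are in Appendix~\ref{S.tools}. Given $h_0>0$, set
\begin{equation}\label{constants}
c_0\eqdef\min\Big\{\frac12,\frac1\m,\frac{h_0}8\Big\},\qquad \nu_0\eqdef\frac{8N}{c_0},\qquad \vr_0\eqdef(2N\m)^{-1/2}.
\end{equation}
We always assume $0<\vr<\vr_0$, so that $0\le1-\gamma_n\le N\m\vr^2\le1/2$. The hypotheses on the flow are
\begin{equation}\label{hyp}
\inf_{\RR^d}h_n\ge h_0\quad(1\le n\le N),\qquad \sup_{\RR^d}|\bu_n-\bu_{n-1}|<\nu_0^{-1}\quad(2\le n\le N).
\end{equation}

\begin{Theorem}[Large time well-posedness]\label{T.WP}
Let $d\ge1$, $s>d/2+1$ and $M_0>0$. There is $C=C(\m,h_0^{-1},M_0)$ such that the following holds with $T\eqdef(CM_0)^{-1}$. For every $\vr\in(0,\vr_0)$ and every $\U^\init$ satisfying~\eqref{hyp} and $\nm{\U^\init}_{H^s}\le M_0$, system~\eqref{FS} has a unique solution $\U\in C^0([0,T];H^s)$ with $\U(0)=\U^\init$. At all times $t\in[0,T]$ it satisfies~\eqref{hyp} with $h_0/2,\nu_0/2$ in place of $h_0,\nu_0$, and
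\[
\nm{\U(t)}_{H^s}\le CM_0 .
\]
\end{Theorem}

\begin{Theorem}[Strong convergence]\label{T.CV}
Let $d\ge2$ and $s>d/2+1$. Let $\U^\init\in H^s$ be independent of $\vr$ and satisfy~\eqref{hyp} for all small $\vr$, and let $T$ and $\U$ be given by Theorem~\ref{T.WP}. Let $\bw^\init$ be the flux $\sum_n h_n^\init\bu_n^\init$ computed with $\zeta_1^\init$ replaced by $0$.
\begin{enumerate}
\item System~\eqref{RL} has a unique solution $(p^\RL,\zeta_2^\RL,\dots,\zeta_N^\RL,\bu_1^\RL,\dots,\bu_N^\RL)\in L^\infty(0,T;H^s)$ with
\begin{equation}\label{RL-data}
\zeta_n^\RL(0)=\zeta_n^\init\quad(n\ge2),\qquad \bu_n^\RL(0)=\bu_n^\init-\delta^{-1}\Pi\bw^\init\quad(n\ge1).
\end{equation}
\item System~\eqref{AC} has a unique solution $(\eta^\ac,\bw^\ac)\in C^0(\RR;H^s)$ with data $(\eta^\init,\Pi\bw^\init)$, and $\Pi\bw^\ac=\bw^\ac$.
\item For every $0\le s'<s$, one has $\nm{\U-\U^\app}_{L^\infty(0,T;H^{s'})}\to0$ as $\vr\to0$, where
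\[
\U^\app\eqdef\big(\eta^\ac+\vr p^\RL,\ \zeta_2^\RL,\dots,\zeta_N^\RL,\ \bu_1^\RL+\delta^{-1}\bw^\ac,\dots,\bu_N^\RL+\delta^{-1}\bw^\ac\big).
\]
\end{enumerate}
\end{Theorem}

\begin{Remark}
With $M_0=\nm{\U^\init}_{H^s}$, these are Theorems~1.1 and~1.2 of Duch\^ene~\cite{D16}, stated there for $d\le2$ and $d=2$ respectively. In~\cite{D16}, $\nu_0$ and $\vr_0$ are not explicit and may depend on $\nm{\U^\init}_{H^s}$.
\end{Remark}

\subsection{Discussion and strategy}

The proof in~\cite{D16} changes variables and then builds a symmetrizer from the spectral projections of the new system. The dependence of these projections on $\vr$ is obtained from analytic perturbation theory at a degenerate eigenvalue. The symmetrizer is then quantized by paradifferential calculus, with a separate treatment of its singular part. We replace these steps with two observations.

First, the linearization of~\eqref{FS} has the explicit energy
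\begin{equation}\label{energy}
E=\int_{\RR^d}\sum_{n=1}^N\Big(r_n\dot\zeta_n^2+\gamma_nh_n|\dot\bu_n|^2+2\gamma_n\dot h_n\,\bv_n\cdot\Pi\dot\bu_n\Big),\qquad \bv_n\eqdef\bu_n-\bu_1,
\end{equation}
where dots denote perturbations. Its variable coefficients $h_n$ and $\bv_n$ have time derivatives bounded uniformly in $\vr$. If the linearized mass equations are kept in divergence form, all the singular terms in ${\rm d}E/{\rm d}t$ cancel in one integration by parts. This gives a uniform $L^2$ estimate, provided the source term in the equation for $\dot\zeta_1$ is of size $\vr$.

Second, the differentiated unknown $\Lambda^s\U$ solves the linearized system, but with a source term of size $1$ in that equation. We remove this term by adding the same vector field $\bk$ to all the $\Lambda^s\bu_n$. This costs nothing in the other equations, because $\partial_t\bk$ is uniformly bounded. Theorem~\ref{T.WP} follows. The same $L^2$ estimate gives the convergence in Theorem~\ref{T.CV}.

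Apart from basic facts on Sobolev spaces, we quote three classical results: local existence for symmetrizable hyperbolic systems, Friedrichs' lemma on mollifiers, and the decay of free waves. The first one is used at fixed $\vr$ only, and none of its constants enters our estimates. No result of~\cite{D16} is used.

\subsection{Related earlier results}

The two theorems are due to Duch\^ene~\cite{D16}, after his study~\cite{D14} of two layers in dimension one. We know of no other proof. The general theory of singular limits in~\cite{KM81}, and its recent extension~\cite{DDM26}, concern systems that are symmetric in the sense of Friedrichs, whereas the symmetrizer available for~\eqref{FS} when $d\geq2$ depends on the frequency.

Several ingredients below come from earlier work. The symbol of~\eqref{energy} is Monjarret's symmetrizer~\cite{Mon14}, with the reference velocity chosen as in~\cite[Section~2]{D16}. It is remarked in~\cite[Section~1.3]{D16} that a long computation would allow it to replace the spectral symmetrizer in the paradifferential argument. Nonlocal operators built on $\Pi$ occur in the study of two layers under a rigid lid~\cite{GLS10}; see also~\cite{BR11}. The role of the shear velocities and of the total flux was identified in~\cite{D14,D16}, and our field $\bk$ is a substitute for the change of variables made there. Such lower-order corrections are familiar from Alinhac's good unknown~\cite{Al89} and from normal forms~\cite{Sh85}. Section~\ref{S.CV} keeps the plan of~\cite[Section~5]{D16}, namely compactness followed by comparison with an approximate solution, and the use of dispersion goes back to Ukai~\cite{Uk86} and Asano~\cite{As87}. We need neither the propagation of well-prepared data nor Strichartz estimates. Our contribution is the direct derivation of the uniform estimates in Section~\ref{S.energy}.

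\subsection{Outline of the paper}

Section~\ref{S.standard} introduces the energy density and settles local existence for fixed $\vr$. Section~\ref{S.energy} contains the uniform $L^2$ and $H^s$ estimates. Theorems~\ref{T.WP} and~\ref{T.CV} are proved in Sections~\ref{S.WP} and~\ref{S.CV}. Appendix~\ref{S.tools} gives the notations and two elementary bilinear estimates.

\section{Standard well-posedness theory}\label{S.standard}

To a perturbation $\dot\U=(\dot\eta,\dot\zeta_2,\dots,\dot\zeta_N,\dot\bu_1,\dots,\dot\bu_N)$ we associate
\[
\dot\zeta_1\eqdef\vr\dot\eta,\qquad\dot\zeta_{N+1}\eqdef0,\qquad \dot h_n\eqdef\dot\zeta_n-\dot\zeta_{n+1},\qquad \dot P_n\eqdef\sum_{i\le n}r_i\dot\zeta_i .
\]
Note that $r_1\dot\zeta_1^2=\gamma_1\dot\eta^2$. Given $h_n$, $\bv_n=\bu_n-\bu_1$ and any splitting $\dot\bu_n=\ba_n+\bb_n$, define
\begin{gather*}
e\eqdef\sum_n\Big(r_n\dot\zeta_n^2+\gamma_nh_n|\dot\bu_n|^2+2\gamma_n\dot h_n\,\bv_n\cdot\ba_n\Big),\\
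\bj_n\eqdef h_n\dot\bu_n+\dot h_n\bv_n,\qquad q_n\eqdef\dot P_n+\gamma_n\bv_n\cdot\ba_n .
\end{gather*}
We regard $e$ as a quadratic form in $(\dot\zeta,\ba,\bb)$. Summation by parts gives $\sum_n r_n\dot\zeta_n\dot\zeta_n'=\sum_n\dot P_n\dot h_n'$. Hence the associated symmetric bilinear form, evaluated on $(\dot\zeta,\ba,\bb)$ and $(\dot\zeta',\ba',\bb')$, is
\begin{equation}\label{polar}
\sum_n\Big(q_n\dot h_n'+\gamma_n\,\bj_n\cdot\ba_n'+\gamma_nh_n\,\dot\bu_n\cdot\bb_n'\Big).
\end{equation}
Suppose that
\begin{equation}\label{domain}
h_n\ge h_0/4,\qquad |\bv_n|\le c_0/4\qquad(1\le n\le N).
\end{equation}
Then the square terms of $e$ add up to at least $c_0|\dot\U|^2$. Since $|\dot h|\le2|\dot\zeta|$, the cross terms are bounded by $c_0|\dot\zeta||\ba|$. Therefore
\begin{equation}\label{coercive}
e\ge c_0|\dot\U|^2-\frac{c_0}2\big(|\dot\zeta|^2+|\ba|^2\big)\ge\frac{c_0}2|\dot\U|^2+\frac{c_0}2\big(|\dot\bu|^2-|\ba|^2\big).
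\end{equation}

We use the following classical theorem; see~\cite[Chapter~7]{Me08} or~\cite[Chapter~10]{BS07}.

\begin{Theorem}\label{T.classical}
Let $\Omega\subset\RR^\ell$ be open with $0\in\Omega$, let $\A_1,\dots,\A_d$ be smooth real matrices on $\Omega$, and put $\A(\U,\xi)=\sum_j\xi_j\A_j(\U)$. Assume there is a symmetric positive definite matrix $\Sy(\U,\xi)$, smooth on $\Omega\times\mathbb S^{d-1}$, such that $\Sy\A$ is symmetric. Let $s>d/2+1$ and let $\U^\init\in H^s$ take its values in a compact subset of $\Omega$. Then $\partial_t\U+\sum_j\A_j(\U)\partial_j\U=0$ has a unique maximal $\Omega$-valued solution $\U\in C^0([0,T^*);H^s)\cap C^1([0,T^*);H^{s-1})$ with $\U(0)=\U^\init$. If $\U$ is bounded in $H^s$ and stays in a compact subset of $\Omega$ on $[0,T^*)$, then $T^*=\infty$.
\end{Theorem}

\begin{Lemma}\label{L.local}
For fixed $\vr$, and when $\delta_n\ge h_0$ for all $n$, Theorem~\ref{T.classical} applies to~\eqref{FS} on the set $\Omega$ where the inequalities~\eqref{domain} are strict.
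\end{Lemma}

\begin{proof}
For $|\xi|=1$, choose $\ba_n=(\xi\cdot\dot\bu_n)\xi$, and let $\Sy(\U,\xi)$ be the matrix of the form $\dot\U\mapsto e$. It is positive definite by~\eqref{coercive}. By inspection of~\eqref{FS}, the matrix $\A(\U,\xi)-(\bu_1\cdot\xi){\rm Id}$ acts as
\[
(\dot h_n',\ba_n',\bb_n')\longmapsto\big(\xi\cdot\bj_n',\ \gamma_n^{-1}q_n'\,\xi,\ (\bv_n\cdot\xi)\bb_n'\big).
\]
Substituting this for the primed argument of~\eqref{polar} gives
\[
\sum_n\Big(q_n\,\xi\cdot\bj_n'+q_n'\,\xi\cdot\bj_n+\gamma_nh_n(\bv_n\cdot\xi)\,\bb_n\cdot\bb_n'\Big),
\]
which is symmetric.
\end{proof}

\section{Uniform energy estimates}\label{S.energy}

In this section $C_M$ denotes constants of the form $C(\m,h_0^{-1},M)$. They do not depend on $\vr$.

\subsection{$L^2$ energy estimate}

Consider the linear system
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\partial_t\dot\zeta_n+\sum_{i\ge n}\nabla\cdot(h_i\dot\bu_i+\dot h_i\bu_i)=f_n,\\
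&\partial_t\dot\bu_n+(\bu_n\cdot\nabla)\dot\bu_n+\gamma_n^{-1}\nabla\dot P_n=\bg_n,
\end{aligned}\right.
\qquad\F\eqdef(\vr^{-1}f_1,f_2,\dots,f_N,\bg_1,\dots,\bg_N).
\end{equation}
The coefficients $h_n,\bu_n$ are not required to solve any equation.

\begin{Proposition}\label{P.L2}
Let $s>d/2+1$. Assume that $h_n,\bu_n$ satisfy~\eqref{domain} and, for all $n$ and almost all $t\in[0,T]$,
\begin{equation}\label{coeff}
\nm{h_n-\delta_n}_{H^s}+\nm{\bu_n}_{H^s}+\nm{\partial_th_n}_{H^{s-1}}+\nm{\partial_t\bv_n}_{H^{s-1}}\le M.
\end{equation}
If $\dot\U\in C^0([0,T];L^2)$ solves~\eqref{lin} with $\F\in L^1(0,T;L^2)$, then
\[
\nm{\dot\U(t)}_{L^2}\le \exp(C_MMt)\Big(C_0\nm{\dot\U(0)}_{L^2}+C_M\int_0^t\nm{\F}_{L^2}\Big),
\]
where $C_0=C(\m,h_0^{-1},\max_n\nm{h_n(0)}_{L^\infty})$.
\end{Proposition}

\begin{proof}
Let $J_\varepsilon$ be a mollifier in $x$. Then $J_\varepsilon\dot\U$ solves~\eqref{lin} with a source term that tends to $\F$ in $L^1(0,T;L^2)$ as $\varepsilon\to0$ with $\vr$ fixed, by Friedrichs' lemma (Appendix~\ref{S.tools}). We may therefore assume that $\dot\U$ is smooth in $x$.

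Choose $\ba_n=\Pi\dot\bu_n$ and $\bb_n=\dot\bu_n-\ba_n$, so that $E=\int e$ is the energy~\eqref{energy}. By~\eqref{coercive} and $\nm{\ba}_{L^2}\le\nm{\dot\bu}_{L^2}$,
\begin{equation}\label{equiv}
\frac{c_0}2\nm{\dot\U}_{L^2}^2\le E\le\int|e|\le C\big(\m,\max_n\nm{h_n}_{L^\infty}\big)\nm{\dot\U}_{L^2}^2 .
\end{equation}
Put $D_t\eqdef\partial_t+\bu_1\cdot\nabla$ and $R\eqdef M\nm{\dot\U}_{L^2}+\nm{\F}_{L^2}$. We write $\cO(R)$ for any function with $L^2$ norm at most $C_MR$, and $A\simeq B$ if $|A-B|\le C_MR\nm{\dot\U}_{L^2}$.

\medskip\noindent\emph{The equations in terms of $D_t$.}
Since $\sum_{i\ge n}\dot h_i=\dot\zeta_n$, the first line of~\eqref{lin} reads $D_t\dot\zeta_n+\sum_{i\ge n}\nabla\cdot\bj_i=\varphi_n$, with $\varphi_n\eqdef f_n-\dot\zeta_n\nabla\cdot\bu_1$. Setting $\varphi_{N+1}=0$, we obtain
\begin{equation}\label{eq-h}
D_t\dot h_n=-\nabla\cdot\bj_n+\varphi_n-\varphi_{n+1},\qquad \sqrt{r_n}\,\varphi_n=\cO(R).
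\end{equation}
For $n=1$, the last bound uses the weight $\vr^{-1}$ in $\dot\U$ and $\F$.

Apply $\Pi$ and ${\rm Id}-\Pi$ to the second line of~\eqref{lin}. By Lemma~\ref{L.bilinear}(i), $[\Pi,\bu_n\cdot\nabla]\dot\bu_n=\cO(R)$. Since $\ba_n$ is curl-free, $(\bv_n\cdot\nabla)\ba_n=\nabla(\bv_n\cdot\ba_n)+\cO(R)$. Hence
\begin{equation}\label{eq-ab}
\gamma_nD_t\ba_n=-\nabla q_n+\cO(R),\qquad D_t\bb_n=-(\bv_n\cdot\nabla)\bb_n+\cO(R).
\end{equation}

\medskip\noindent\emph{The energy identity.}
We have ${\rm d}E/{\rm d}t=\int D_te+\int e\,\nabla\cdot\bu_1\simeq\int D_te$. By~\eqref{coeff}, $D_th_n$ and $D_t\bv_n$ are bounded by $C_MM$ in $L^\infty$, so the terms in which $D_t$ falls on a coefficient of $e$ are $\simeq0$. The others are given by~\eqref{polar}. Using~\eqref{eq-h} and~\eqref{eq-ab},
\begin{align*}
\frac12\frac{{\rm d}E}{{\rm d}t}&\simeq\sum_n\int\Big(q_nD_t\dot h_n+\gamma_n\,\bj_n\cdot D_t\ba_n+\gamma_nh_n\,\dot\bu_n\cdot D_t\bb_n\Big)\\
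&\simeq-\sum_n\int\big(q_n\nabla\cdot\bj_n+\bj_n\cdot\nabla q_n\big)+\sum_n\int q_n(\varphi_n-\varphi_{n+1})-\sum_n\gamma_n\int\dot\bu_n\cdot(h_n\bv_n\cdot\nabla)\bb_n .
\end{align*}
The first sum is zero. The second one equals
\[
\sum_n\int\Big((\sqrt{r_n}\,\dot\zeta_n)(\sqrt{r_n}\,\varphi_n)+\gamma_n(\bv_n\cdot\ba_n)(\varphi_n-\varphi_{n+1})\Big)\simeq0 .
\]
In the third one, let $\bX=h_n\bv_n$, so that $\nm{\bX}_{H^s}\le C_MM$. Since $\Pi\ba_n=\ba_n$ and $\Pi\bb_n=0$,
\[
\int(\ba_n+\bb_n)\cdot(\bX\cdot\nabla)\bb_n=\int\ba_n\cdot[\Pi,\bX\cdot\nabla]\bb_n-\frac12\int|\bb_n|^2\,\nabla\cdot\bX\simeq0,
\]
again by Lemma~\ref{L.bilinear}(i). Thus ${\rm d}E/{\rm d}t\le C_M(ME+\nm{\F}_{L^2}E^{1/2})$. Gronwall's lemma and~\eqref{equiv} conclude the proof.
\end{proof}

\subsection{$H^s$ energy estimate}

Let $\U\in C^0([0,T];H^s)$ solve~\eqref{FS}, with $\nm{\U(t)}_{H^s}\le M$. We have $r_1\zeta_1=\gamma_1\vr^{-1}\eta$ and $|\gamma_1/\gamma_n-1|\le C(\m)\vr^2$, so the equations give
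\begin{equation}\label{slow1}
\nm{\partial_t\zeta_n}_{H^{s-1}}+\nm{\partial_t\bu_n+\vr^{-1}\nabla\eta}_{H^{s-1}}\le C_MM\qquad(1\le n\le N).
\end{equation}
The singular acceleration is the same in all layers. In particular,
\begin{equation}\label{slow2}
\nm{\partial_th_n}_{H^{s-1}}+\nm{\partial_t\bv_n}_{H^{s-1}}+\nm{\vr\,\partial_t\bu_1}_{H^{s-1}}\le C_MM .
\end{equation}

\begin{Proposition}\label{P.Hs}
If such a solution satisfies~\eqref{domain} on $[0,T]$, then
\[
\nm{\U(t)}_{H^s}\le \exp(C_MMt)\big(C_0\nm{\U(0)}_{H^s}+C_MM^2t\big),\qquad C_0=C(\m,h_0^{-1},\nm{\U(0)}_{H^s}).
\]
\end{Proposition}

\begin{proof}
Let $K(f,g)\eqdef\Lambda^s(fg)-f\Lambda^sg-g\Lambda^sf$ be the remainder in the Leibniz rule, applied componentwise to vectors. Define
\[
\bk_n\eqdef K(h_n-\delta_n,\bu_n),\qquad \bk\eqdef\frac1\delta\sum_n\bk_n .
\]
By Lemma~\ref{L.bilinear}(ii), $\nm{\bk_n}_{H^1}\le C\nm{\U}_{H^s}^2$. Since $\sum_n(h_n-\delta_n)=\zeta_1=\vr\eta$, we have
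\[
\delta\bk=K(\zeta_1,\bu_1)+\sum_nK(h_n-\delta_n,\bv_n),
\]
and therefore
\[
\delta\,\partial_t\bk=K(\partial_t\zeta_1,\bu_1)+K(\eta,\vr\,\partial_t\bu_1)+\sum_n\big(K(\partial_th_n,\bv_n)+K(h_n-\delta_n,\partial_t\bv_n)\big).
\]
By~\eqref{slow1}, \eqref{slow2} and Lemma~\ref{L.bilinear}(ii), this yields $\nm{\partial_t\bk}_{L^2}\le C_MM^2$.

Now set
\[
\dot\zeta_n\eqdef\Lambda^s\zeta_n,\qquad\dot\bu_n\eqdef\Lambda^s\bu_n+\bk ,
\]
so that $\Lambda^s(h_i\bu_i)=h_i\dot\bu_i+\dot h_i\bu_i+\bk_i-h_i\bk$. Applying $\Lambda^s$ to~\eqref{FS}, we find that $\dot\U\in C^0([0,T];L^2)$ solves~\eqref{lin} with
\[
f_n=\nabla\cdot\sum_{i\ge n}(h_i\bk-\bk_i),\qquad
\bg_n=\partial_t\bk+(\bu_n\cdot\nabla)\bk-(\Lambda^s\bu_n\cdot\nabla)\bu_n-\sum_{j=1}^dK(u_n^j,\partial_j\bu_n).
\]
All these terms are bounded by $C_MM^2$ in $L^2$. Moreover, by the choice of $\bk$,
\[
f_1=\nabla\cdot\big((\delta+\zeta_1)\bk-\delta\bk\big)=\vr\,\nabla\cdot(\eta\bk).
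\]
Hence $\nm{\F}_{L^2}\le C_MM^2$. By~\eqref{slow2}, Proposition~\ref{P.L2} applies with $C_MM$ in place of $M$. This gives the claim, because
\[
\nm{\dot\U(t)-\Lambda^s\U(t)}_{L^2}=\sqrt N\,\nm{\bk(t)}_{L^2}\le C(\m)\nm{\U(0)}_{H^s}^2+C_MM^2t.\qedhere
\]
\end{proof}

\section{Large time well-posedness; proof of Theorem~\ref{T.WP}}\label{S.WP}

Letting $|x|\to\infty$ in~\eqref{hyp} shows that $\delta_n\ge h_0$. Let $\U$ be the maximal solution given by Lemma~\ref{L.local}, defined on $[0,T^*)$. Let $C_0=C(\m,h_0^{-1},M_0)\ge1$ be the constant of Proposition~\ref{P.Hs}, and put $M\eqdef4C_0M_0$. Consider the conditions
\begin{equation}\label{boot}
\nm{\U}_{H^s}\le M,\qquad h_n\ge h_0/2,\qquad|\bu_n-\bu_{n-1}|\le2/\nu_0 .
\end{equation}
They hold with room to spare at $t=0$. They imply $|\bv_n|\le2(N-1)/\nu_0<c_0/4$, so they confine $\U$ to a compact subset of $\Omega$.

As long as~\eqref{boot} holds, Proposition~\ref{P.Hs} and~\eqref{slow2} provide a constant $C_M$ such that, with $\theta\eqdef C_MMt$,
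\[
\nm{\U(t)}_{H^s}\le \exp(\theta)\Big(\frac14+\theta\Big)M,\qquad h_n(t)\ge h_0-\theta,\qquad|\bu_n-\bu_{n-1}|(t)\le\nu_0^{-1}+\theta .
\]
Define $T$ by $C_MMT=\min\{1/4,\,h_0/4,\,1/(2\nu_0)\}$, so that $T^{-1}=C(\m,h_0^{-1},M_0)M_0$. For $t\le T$, these bounds strictly improve~\eqref{boot}. By continuity they hold on $[0,T]\cap[0,T^*)$, and the continuation criterion of Theorem~\ref{T.classical} gives $T^*>T$.

Any other solution in $C^0([0,T];H^s)$ stays in $\Omega$ for a while after each time at which it equals $\U$. It thus coincides with $\U$ by local uniqueness. \qed

\section{Convergence results}\label{S.CV}

We now work under the assumptions of Theorem~\ref{T.CV}. ``Bounded'' means bounded uniformly for small $\vr$.

\subsection{The rigid-lid limit}

Consider any solution of~\eqref{RL} in $L^\infty(0,T;H^s)$. By the equations, $\zeta_n$ and $\bu_n$ are Lipschitz in time with values in $H^{s-1}\subset L^\infty$. The flux $\bw\eqdef\sum_nh_n\bu_n$ is divergence-free, and $\sum_nh_n=\delta$. The mass equations alone give
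\begin{equation}\label{momentum}
\sum_nh_n\Big(\partial_t\bu_n+(\bu_n\cdot\nabla)\bu_n+\sum_{i=2}^nr_i\nabla\zeta_i\Big)=\partial_t\bw+\nabla\cdot\Sigma,
\end{equation}
where
\[
\Sigma\eqdef\sum_nh_n\bu_n\otimes\bu_n+\sum_{i=2}^Nr_i\Big(\frac{\zeta_i^2}2+\zeta_i\sum_{j\ge i}\delta_j\Big){\rm Id}.
\]
The left-hand side of~\eqref{momentum} equals $-\delta\nabla p$. Applying $\Pi$, we obtain
\begin{equation}\label{pressure}
p=-\delta^{-1}\Delta^{-1}\nabla\cdot(\nabla\cdot\Sigma).
\end{equation}
This is a bounded Fourier multiplier applied to $\Sigma$. In particular $\partial_tp\in L^\infty(0,T;H^{s-1})$.

\begin{Proposition}\label{P.RL}
System~\eqref{RL} has a solution in $L^\infty(0,T;H^s)$ satisfying~\eqref{RL-data} and $h_n^\RL\ge h_0/2$.
\end{Proposition}

\begin{proof}
We adapt the argument of~\cite[Section~5.1]{D16}. For the solution $\U$ of~\eqref{FS}, put
\[
\bw\eqdef\sum_nh_n\bu_n,\qquad\bz\eqdef\delta^{-1}\Pi\bw,\qquad\tilde\bu_n\eqdef\bu_n-\bz .
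\]
By~\eqref{slow1}, the quantity
\[
\partial_t\bw+\delta\vr^{-1}\nabla\eta=\sum_n\Big((\partial_th_n)\bu_n+h_n(\partial_t\bu_n+\vr^{-1}\nabla\eta)\Big)-\eta\nabla\eta
\]
is bounded in $L^\infty(0,T;H^{s-1})$, and hence so is $\partial_t\tilde\bu_n$. By the theorems of Rellich and Ascoli, along a sequence $\vr\to0$, $(\zeta_n,\tilde\bu_n)$ converges in $C^0([0,T];H^1_{\rm loc})$ to some $(\zeta_n^\RL,\bu_n^\RL)$. The limit belongs to $L^\infty(0,T;H^s)$ and is Lipschitz in time with values in $H^{s-1}$. It satisfies $\zeta_1^\RL=0$, $h_n^\RL\ge h_0/2$ and~\eqref{RL-data}.

The field $\bz$ is curl-free and bounded in $L^\infty(0,T;H^s)$, and $\delta\,\nabla\cdot\bz=-\vr\,\partial_t\eta\to0$ in the sense of distributions. Hence $\bz\rightharpoonup0$ and $\bu_n\rightharpoonup\bu_n^\RL$, weakly-$*$ in $L^\infty(0,T;H^s)$. Since $h_n$ converges strongly, the mass equations pass to the limit. Write the velocity equations as
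\begin{multline*}
\partial_t\tilde\bu_n+(\tilde\bu_n\cdot\nabla)\bu_n+(\bz\cdot\nabla)\tilde\bu_n+\gamma_n^{-1}\sum_{i=2}^nr_i\nabla\zeta_i+\Big(\frac{\gamma_1}{\gamma_n}-1\Big)\vr^{-1}\nabla\eta\\
=-\partial_t\bz-\frac12\nabla|\bz|^2-\vr^{-1}\nabla\eta .
\end{multline*}
Each product on the left has a strongly convergent factor, and the right-hand side is curl-free and independent of $n$. Therefore
\[
\bG\eqdef\partial_t\bu_n^\RL+(\bu_n^\RL\cdot\nabla)\bu_n^\RL+\sum_{i=2}^nr_i\nabla\zeta_i^\RL\in L^\infty(0,T;L^2)
\]
is curl-free and independent of $n$. Applying $\Pi$ to~\eqref{momentum} gives $\bG=-\nabla p^\RL$, with $p^\RL\in L^\infty(0,T;H^s)$ defined by~\eqref{pressure}.
\end{proof}

\subsection{Strong convergence; proof of Theorem~\ref{T.CV}}

System~\eqref{AC} is solved uniquely by Fourier transform. With $\omega\eqdef\sqrt\delta\,|D|/\vr$,
\[
\eta^\ac=\cos(t\omega)\eta^\init-\frac{\sin(t\omega)}{\sqrt\delta\,|D|}\nabla\cdot\bw^\init,\qquad
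\bw^\ac=\cos(t\omega)\Pi\bw^\init-\sqrt\delta\,\frac{\sin(t\omega)}{|D|}\nabla\eta^\init .
\]
This proves item~2, and shows that $(\eta^\ac,\bw^\ac)$ is bounded in $H^s$. Next, for every $f\in H^s$,
\[
\nm{\exp({\rm i}\tau|D|)f}_{W^{1,\infty}}\to0\qquad(|\tau|\to\infty).
\]
Indeed, if $\hat f\in C_c^\infty(\RR^d\setminus\{0\})$, this norm is $O(|\tau|^{-(d-1)/2})$ by stationary phase~\cite[Section~8.1]{BCD11}. Such functions are dense in $H^s$, the group is unitary on $H^s$, and $H^s\subset W^{1,\infty}$. By dominated convergence,
\begin{equation}\label{decay}
\epsilon(\vr)\eqdef\int_0^T\nm{(\eta^\ac,\bw^\ac)(t)}_{W^{1,\infty}}\dd t\to0\qquad(\vr\to0).
\end{equation}

\begin{Proposition}\label{P.compare}
Let $0<T'\le T$. Take any solution of~\eqref{RL}, \eqref{RL-data} in $L^\infty(0,T';H^s)$ with $h_n^\RL\ge h_0/3$, and form $\U^\app$ from it. Then for small $\vr$, and with $C$ independent of $\vr$,
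\[
\nm{\U-\U^\app}_{L^\infty(0,T';L^2)}\le C\big(\vr+\epsilon(\vr)\big).
\]
\end{Proposition}

\begin{proof}
We share the displacement of the surface among all the layers. Define $\U^\sharp$ by
\[
\eta^\sharp\eqdef\eta^\ac+\vr p^\RL,\qquad h_n^\sharp\eqdef h_n^\RL+\frac{\delta_n}\delta\vr\eta^\sharp,\qquad\bu_n^\sharp\eqdef\bu_n^\RL+\delta^{-1}\bw^\ac,
\]
with $\zeta_n^\sharp=\sum_{i\ge n}(h_i^\sharp-\delta_i)$, so that $\zeta_1^\sharp=\vr\eta^\sharp$. Then $\U^\sharp-\U^\app$ and $\U^\sharp(0)-\U^\init$ are $O(\vr)$ in $L^2$. Using~\eqref{RL} and~\eqref{AC}, we find that $\U^\sharp$ solves~\eqref{FS} with right-hand sides
\begin{align*}
f_n^\sharp&=\delta^{-1}\nabla\cdot(\zeta_n^\RL\bw^\ac)+\vr\sum_{i\ge n}\frac{\delta_i}\delta\Big(\vr\,\partial_tp^\RL+\nabla\cdot(\eta^\sharp\bu_i^\sharp)\Big),\\
\bg_n^\sharp&=\delta^{-1}\Big((\bu_n^\RL\cdot\nabla)\bw^\ac+(\bw^\ac\cdot\nabla)\bu_n^\sharp\Big)+\Big(\frac{\gamma_1}{\gamma_n}-1\Big)\vr^{-1}\nabla\eta^\sharp+\sum_{i=2}^nr_i\nabla\big(\gamma_n^{-1}\zeta_i^\sharp-\zeta_i^\RL\big).
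\end{align*}
Recall that $\zeta_1^\RL=0$. Each term of $\F^\sharp\eqdef(\vr^{-1}f_1^\sharp,f_2^\sharp,\dots,f_N^\sharp,\bg_1^\sharp,\dots,\bg_N^\sharp)$ is thus either $O(\vr)$ in $L^2$, or a product with an acoustic factor. Estimating that factor in $W^{1,\infty}$ and the other one in $H^1$ gives
\[
\nm{\F^\sharp}_{L^1(0,T';L^2)}\le C\big(\vr+\epsilon(\vr)\big).
\]

Let $\dot\U\eqdef\U^\sharp-\U$. Since $h_n^\sharp\bu_n^\sharp-h_n\bu_n=h_n^\sharp\dot\bu_n+\dot h_n\bu_n$, it solves~\eqref{lin} with coefficients $(h_n^\sharp,\bu_n)$ and source terms
\[
f_n=f_n^\sharp,\qquad\bg_n=\bg_n^\sharp-(\dot\bu_n\cdot\nabla)\bu_n^\sharp .
\]
For small $\vr$, these coefficients satisfy~\eqref{domain}. They satisfy~\eqref{coeff} with $M$ independent of $\vr$, by~\eqref{slow2} and because $\vr\,\partial_t\eta^\ac=-\nabla\cdot\bw^\ac$. Proposition~\ref{P.L2} yields
\[
\nm{\dot\U(t)}_{L^2}\le C\Big(\vr+\epsilon(\vr)+\int_0^t\nm{\dot\U}_{L^2}\Big),
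\]
and Gronwall's lemma concludes the proof.
\end{proof}

\begin{Remark}
The correction of size $\vr$ to the inner interfaces is invisible in the theorem and is absent from the ansatz of~\cite[Section~5.3]{D16}. It is needed here: without it, $f_n^\sharp$ would contain the term $\delta^{-1}(\sum_{i\ge n}\delta_i)\nabla\cdot\bw^\ac$ for $n\ge2$, which is not small in $L^2$.
\end{Remark}

\paragraph{Completion of the proof.}
Apply Proposition~\ref{P.compare} with $T'=T$ to the solution of Proposition~\ref{P.RL}. By~\eqref{decay}, $\U-\U^\app\to0$ in $L^\infty(0,T;L^2)$. It is bounded in $L^\infty(0,T;H^s)$, so item~3 follows by interpolation.

It remains to prove uniqueness in item~1. Suppose that the interfaces and velocities of a second solution agree with those of the first on $[0,t_0]$, for some $t_0\in[0,T)$; this is true for $t_0=0$. By continuity, its depths are at least $h_0/3$ on $[0,T']$ for some $T'>t_0$. Proposition~\ref{P.compare} applies to both solutions on $[0,T']$, so the difference of the two functions $\U^\app$ tends to zero with $\vr$. The components $\zeta_2,\dots,\zeta_N,\bu_1,\dots,\bu_N$ of this difference do not depend on $\vr$, hence they vanish on $[0,T']$. By continuity in time they vanish on all of $[0,T]$, and the pressures agree by~\eqref{pressure}. \qed

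\appendix
\section{Notations and technical tools}\label{S.tools}

\subsection{Notations}

We write $\jb\xi=(1+|\xi|^2)^{1/2}$, $\Lambda^s=\jb D^s$ and $\nm f_{H^s}=\nm{\Lambda^sf}_{L^2}$. Function spaces are over $\RR^d$, and $|\cdot|$ is the Euclidean norm; for instance $|\dot\zeta|^2=\sum_n\dot\zeta_n^2$. Constants $C(\cdots)$ are non-decreasing in their arguments, and may also depend on $d,N,s$.

For $s>d/2+1$, the space $H^{s-1}$ is an algebra embedded in $L^\infty$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{wiener}
\nm{\hat g}_{L^1}\le C\nm g_{H^{s-1}},\qquad\nm{\jb\cdot\hat f}_{L^1}\le C\nm f_{H^s}.
\end{equation}
Friedrichs' lemma states that if $J_\varepsilon$ is a standard mollifier, $a\in W^{1,\infty}$ and $f\in L^2$, then $[J_\varepsilon,a]\partial_jf$ is bounded in $L^2$ by $C\nm a_{W^{1,\infty}}\nm f_{L^2}$, and tends to $0$ in $L^2$ as $\varepsilon\to0$.

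\subsection{Commutator estimates}

The following are easy cases of the estimates of Calder\'on~\cite{Ca65} and of Kato--Ponce type~\cite{KP88}.

\begin{Lemma}\label{L.bilinear}
Let $s>d/2+1$.
\begin{enumerate}
\item[(i)] For vector fields $\bX$ and $\bu$, one has $\nm{[\Pi,\bX\cdot\nabla]\bu}_{L^2}\le C\nm{\bX}_{H^s}\nm{\bu}_{L^2}$.
\item[(ii)] The symmetric bilinear map $K(f,g)=\Lambda^s(fg)-f\Lambda^sg-g\Lambda^sf$ satisfies
\[
\nm{K(f,g)}_{H^1}\le C\nm f_{H^s}\nm g_{H^s},\qquad\nm{K(f,g)}_{L^2}\le C\nm f_{H^s}\nm g_{H^{s-1}} .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\xi$ and $\xi'$ be the frequencies of the first and second factor. We bound the bilinear symbols. Each estimate then follows from Young's inequality $L^1*L^2\subset L^2$ and~\eqref{wiener}.

(i) The symbol $\Pi(\xi)=\xi\otimes\xi/|\xi|^2$ satisfies
\[
|\Pi(\xi+\xi')-\Pi(\xi')|\,|\xi'|\le2\,\bigg|\frac{\xi+\xi'}{|\xi+\xi'|}-\frac{\xi'}{|\xi'|}\bigg|\,|\xi'|\le4|\xi| .
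\]

(ii) The symbol of $K$ is $\kappa=\jb{\xi+\xi'}^s-\jb\xi^s-\jb{\xi'}^s$. When $|\xi'|\le|\xi|$, the mean value theorem gives $|\kappa|\le C\jb\xi^{s-1}\jb{\xi'}$. By symmetry we deduce, for all $\xi,\xi'$,
\[
\jb{\xi+\xi'}|\kappa|\le C\big(\jb\xi^s\jb{\xi'}+\jb\xi\jb{\xi'}^s\big),\qquad|\kappa|\le C\big(\jb\xi^s+\jb\xi\jb{\xi'}^{s-1}\big).\qedhere
\]
\end{proof}

\end{document}
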